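\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\title{Maximin Share Guarantees for Many Agents with Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that agents with monotone submodular valuations over indivisible items can all receive a $1/2-o(1)$ fraction of their maximin share (MMS), where the error vanishes as the number of agents grows. No assumption is made on the number or the values of the items. The best previous guarantee for many agents was $10/27$. We also prove a guarantee of $2/5$ for every number of agents. Finally, when the number $n$ of agents is large and shares are computed with $(1+\eps)n$ bundles, the guarantee rises to $1-1/e-\eps$. The proofs combine a randomized packing procedure with a criterion, valid for all monotone valuations, for the existence of disjoint acceptable bundles.
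\end{abstract}

\section{Introduction}

The maximin share \cite{Budish} is a standard benchmark for dividing indivisible goods among $n$ agents. It is the highest value an agent can secure by splitting the goods into $n$ bundles and keeping the worst one. It cannot always be given to everyone, even under additive valuations \cite{KPW}, so one asks which fraction of it can be.

Christodoulou, Christoforidis, Mastrakoulis and Sgouritsa \cite{CCMS} showed that one half is attainable under subadditive valuations if there are at most four agents, or at most two distinct valuations. Whether one half remains attainable for many agents with different preferences has been open even under submodular valuations. There, the best general guarantee has been the $10/27$ of Ben Uziahu and Feige \cite{BUF}.

\subsection{Our contribution}

We show that for submodular valuations the guarantee of one half holds in the limit of many agents. Table~\ref{tab} compares our results with earlier ones.

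\begin{itemize}
\item Our main result (Theorem~\ref{thm:main}) is that for every $\eps>0$, every submodular instance with sufficiently many agents has a $(1/2-\eps)$-MMS allocation.
\item If each agent computes her share with $(1+\eps)n$ bundles, the factor improves to $1-1/e-\eps$ for large $n$ (Theorem~\ref{thm:ordinal}). In particular, any prescribed $1-\eps$ fraction of the agents can receive this fraction of their ordinary MMS.
\item For every number of agents, a $2/5$-MMS allocation exists (Theorem~\ref{thm:all}).
\end{itemize}

These are existence results, and the number of agents that the first two require is very large. We do not settle whether one half is attainable for XOS or subadditive valuations.

\paragraph{Sampling costs and plans.}
Suppose that an agent draws random items until she is satisfied. Her \emph{sampling cost} is, roughly, the expected fraction of the items that she draws. We show that all agents can be satisfied together whenever these costs sum to less than one. This alone leads to $2/5$.

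To reach one half, we let each agent sample selectively, following a \emph{plan}. Suppose that for every fixed price vector each agent has a cheap plan that does not rely much on any single item. We show that almost all agents can then be served simultaneously. Sampling costs let us serve the rest from a small reserve. A last difficulty is that giving away very valuable items may leave a small instance, to which no asymptotic argument applies. We resolve it by choosing which agents remain.

\subsection{Further Related Work}

\paragraph{Maximin share beyond additive valuations.}
The first constant guarantee for submodular valuations is due to Barman and Krishnamurthy \cite{BK}. It was raised to $1/3$ in \cite{GHSSY} and to $10/27$ in \cite{BUF}. One half is known for the subclass of separable piecewise-linear concave valuations \cite{CKKM}. Boehmer \cite{Boehmer} studies the computational problem for identical submodular valuations. For the larger classes, Li and Sun \cite{LS} prove $5/16$ under XOS valuations and $\Omega(1/\log^* n)$ under subadditive valuations, improving on \cite{FG} and on \cite{SS,Feige}, respectively.

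\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
Agents & Previous existence & This paper & Non-existence above\\
\midrule
$n=3$ & $1/2$ \cite{CCMS} & & $2/3$ \cite{CCMS}\\
$n=4$ & $1/2$ \cite{CCMS} & & $3/4$ \cite{GHSSY}\\
all $n\ge5$ & $10/27$ \cite{BUF} & $\mathbf{2/5}$ [Thm~\ref{thm:all}] & $3/4$ \cite{GHSSY}\\
$n\to\infty$ & $10/27$ \cite{BUF} & $\mathbf{1/2-o(1)}$ [Thm~\ref{thm:main}] & $3/4$ \cite{GHSSY}\\
\bottomrule
\end{tabular}
\caption{MMS approximations for submodular valuations.}\label{tab}
\end{table}

\paragraph{Techniques.}
Random bundles serve as a fairness benchmark in the quantile shares of \cite{BFHN}. The duality between prices and fractional packings underlies the AnyPrice share \cite{BEF}. The plan in Lemma~\ref{lem:half} adapts the Greedy+Max rule for submodular knapsack of Yaroslavtsev, Zhou and Avdiukhin \cite{YZA}. Our use of small batches is in the spirit of R\"odl's nibble \cite{Rodl}. Removing an agent together with an item that satisfies her is a standard reduction (see \cite{GHSSY}).

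\section{Model}

There are $n$ agents and a finite set $M$ of items. Agent $i$ has a valuation $v_i:2^M\to\mathbb R_{\ge0}$ that is monotone and has $v_i(\emptyset)=0$. We write $S+g$ for $S\cup\{g\}$ and $v(T\mid S)$ for $v(S\cup T)-v(S)$. All valuations are \emph{submodular}: $v(g\mid S)\ge v(g\mid T)$ whenever $S\subseteq T$. An allocation consists of disjoint bundles $A_1,\dots,A_n$. For a set $R$ and $x\in[0,1]$, the random set $R(x)$ contains each item of $R$ independently with probability $x$.

Let $\mu_i^d$ be the maximum, over partitions of $M$ into $d$ bundles, of the least value that agent $i$ has for a bundle. Following \cite{CCMS}, an allocation is \emph{$\alpha$-MMS$(d)$} if $v_i(A_i)\ge\alpha\mu_i^d$ for all $i$. For $d=n$ it is called \emph{$\alpha$-MMS}.

\medskip\noindent{\bf Normalization.}
An agent with $\mu_i^d=0$ accepts any bundle, so we may replace her valuation by that of an agent with positive share. (If there is none, there is nothing to prove.) We then replace $v_i$ by $\min\{v_i/\mu_i^d,1\}$, which is again submodular. Thus $v_i\le1$, and agent $i$ has $d$ disjoint bundles of value $1$, which we call her \emph{MMS bundles}.

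The following facts are standard; for the third, see \cite{CCPV,BK}.

\begin{observation}\label{obs}
Let $v\le1$ be a submodular valuation.
\begin{enumerate}
\item[(a)] For all sets $P,S$, we have $\sum_{g\in P}v(g\mid S)\ge v(P\mid S)\ge v(P)-v(S)$.
\item[(b)] Every set $P$ has nonnegative additive weights $w$ with $w(P)=v(P)$ and $w(X)\le v(X)$ for all $X\subseteq P$.
\item[(c)] If $R$ contains $d$ disjoint bundles of value $1$, then $\E[1-v(R(x))]\le(1-x)^d$.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), add the items of $P$ one at a time. For (b), take the marginal values along any ordering of $P$. For (c), let $f(x)=\E[v(R(x))]$. By (a), $(1-x)f'(x)=\E\sum_{g\in R}v(g\mid R(x))\ge d(1-f(x))$. Hence $(1-f(x))/(1-x)^d$ is nonincreasing on $[0,1)$, and it equals $1$ at $x=0$.
\end{proof}

The next notion is used in all three theorems.

\begin{definition}[Sampling cost]
Let $\F$ be an upward closed family of subsets of a ground set $R$. Its sampling cost is
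\[
c(\F)=\int_0^1\Pr[R(x)\notin\F]\,dx .
\]
\end{definition}

Let $m=|R|$ and let $R_k$ be a uniformly random $k$-subset of $R$. Since $\int_0^1\binom mk x^k(1-x)^{m-k}dx=1/(m+1)$,
\[
c(\F)=\frac{\nu(\F)}{m+1},\qquad\text{where}\quad \nu(\F)=\sum_{k=0}^m\Pr[R_k\notin\F].
\]

\begin{lemma}[Sampling criterion]\label{lem:criterion}
Let $\F_1,\dots,\F_n$ be upward closed families on the same ground set $R$. If $\sum_i c(\F_i)<1$, then there are disjoint sets $A_i\in\F_i$.
\end{lemma}
\begin{proof}
We use induction on $m=|R|$. The hypothesis says that $\sum_i\nu(\F_i)<m+1$. If every family contains $\emptyset$, we are done. Otherwise, say $\emptyset\notin\F_1$. Then $\nu(\F_1)\ge1$, so $m\ge1$. Choose $g\in R$ uniformly at random and define, on the ground set $R\setminus\{g\}$,
\[
\F_1'=\{X:X+g\in\F_1\},\qquad \F_i'=\{X:X\in\F_i\}\quad(i>1).
\]
Then
\[
\E[\nu(\F_1')]=\sum_{k=1}^m\Pr[R_k\notin\F_1]=\nu(\F_1)-1,\qquad
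\E[\nu(\F_i')]=\sum_{k=0}^{m-1}\Pr[R_k\notin\F_i]\le\nu(\F_i)\quad(i>1).
\]
So some $g$ satisfies $\sum_i\nu(\F_i')<m$. Apply the induction hypothesis and add $g$ to the first set.
\end{proof}

\begin{lemma}[Potential bound]\label{lem:drift}
Let $\F$ be upward closed on $R$, let $\psi:2^R\to\mathbb R_{\ge0}$, and let $\Delta>0$. Suppose that
\[
\sum_{g\in R\setminus S}\bigl(\psi(S)-\psi(S+g)\bigr)\ge\Delta\qquad\text{for all }S\notin\F .
\]
Then $c(\F)\le\psi(\emptyset)/\Delta$.
\end{lemma}
\begin{proof}
The hypothesis forces $R\in\F$. Draw items uniformly without replacement until the drawn set lies in $\F$. The expected number of draws is $\nu(\F)$. Each draw lowers $\psi$ by at least $\Delta/m$ in conditional expectation, so $\nu(\F)\le m\psi(\emptyset)/\Delta$.
\end{proof}

\section{Many Agents}

This section proves the main result. Sections~\ref{sec:pack} and~\ref{sec:half} treat instances in which no single item satisfies an agent (Corollary~\ref{cor:nolarge}). Section~\ref{sec:large} removes this restriction.

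\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $n_0$ such that every instance with $n\ge n_0$ agents and submodular valuations has a $(1/2-\eps)$-MMS allocation.
\end{theorem}

\subsection{From Plans to Allocations}\label{sec:pack}

\begin{definition}[Plan]
A plan builds a random set $S$, starting from $\emptyset$, in a bounded number of steps. Each item has an independent Poisson clock of rate $1$ that runs only while the item is \emph{exposed}. In each step, the plan chooses a subset of $M\setminus S$ and a duration, using its history and private randomness. It exposes these items until the duration expires or a clock rings. An item whose clock rings joins $S$. The plan is \emph{$\tau$-bounded} if the total exposure time $\lambda_g$ of each item $g$ is always at most $\tau$.
\end{definition}

Clocks have rate $1$ and items of $S$ are not exposed again, so $\Pr[g\in S]=\E[\lambda_g]$. By a \emph{price vector} we mean nonnegative additive prices $\pi$ with $\pi(M)=n$.

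\begin{lemma}[Packing]\label{lem:pack}
Fix $\beta\le2/3$, $\eps,\eta\in(0,1/3)$ and $C\ge1$, and let $n$ be large enough in terms of $\eps,\eta,C$. Suppose that each of $n$ agents has $n$ disjoint bundles of value $1$. Suppose also that for every agent $i$ and price vector $\pi$ there is a $(C/n)$-bounded plan with
\[
\E[\pi(S)]\le1-3\eta\qquad\text{and}\qquad\Pr[v_i(S)<\beta]\le\eta^2/12 .
\]
Then some allocation gives every agent value at least $\beta-\eps$.
\end{lemma}
\begin{proof}
{\bf Removing the prices.} Fix an agent $i$, and consider all $(C/n)$-bounded plans with $\Pr[v_i(S)<\beta]\le\eta^2/12$. Plans can be mixed, so their vectors $(\Pr[g\in S])_{g\in M}$ form a convex set. Suppose that it misses the open convex set of vectors whose coordinates are all below $(1-2\eta)/n$. A separating hyperplane has a nonnegative normal, which we scale to a price vector $\pi$. All these plans then have $\E[\pi(S)]\ge1-2\eta$, a contradiction. So we can fix such a plan for agent $i$ whose output $S_i$ satisfies
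\begin{equation}\label{eq:marg}
\Pr[g\in S_i]\le(1-2\eta)/n\qquad\text{for all }g\in M.
\end{equation}

{\bf Coupling the plans.} Split the agents into batches with sizes between $\sqrt n$ and $3\sqrt n$. On a circle of length $1$, give each batch of size $b$ its own arc of length $(1-\eta)b/n$. An arc of length $\eta$ is left over. Place the items on the circle independently and uniformly, and let the \emph{reserve} $R$ be the set of items in the leftover arc.

Each batch has its own clock for each item $g$. Let $U$ be the clockwise distance from the start of the batch's arc to $g$. The first ring of the clock comes after running time $-\ln(1-U)$, and later rings come after fresh independent exponential times. For any one batch, these are independent Poisson clocks of rate $1$. The agents of the batch execute their plans one after another on these clocks. By memorylessness, the executions within a batch are independent, and each has the law of its plan. We need no independence between batches.

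Consider an agent $i$ in a batch of size $b$. Let $Z_i$ be the set of items that the earlier agents of her batch have either obtained, or exposed for total time more than $((1-\eta)b-C)/n$. Put $A_i=S_i\setminus Z_i$. Within a batch, these sets are disjoint. If $g\in A_i$, then $i$ obtained $g$ at the first ring of its clock, after running time at most $(1-\eta)b/n$. Since $U\le-\ln(1-U)$, the item lies in the arc of her batch. Hence, with probability one, $A_1,\dots,A_n,R$ are disjoint.

{\bf Few agents fail.} By \eqref{eq:marg}, an earlier agent of the batch obtains a given item with probability at most $b/n$. The earlier exposure times of this item are independent. Each lies in $[0,C/n]$ and has mean at most $(1-2\eta)/n$, so their sum has variance at most $Cb/n^2$. Chebyshev's inequality gives
\[
\Pr[g\in Z_i]\le\frac bn+\frac{Cb}{(\eta b-C)^2}=o(1),
\]
uniformly over $i$ and $g$. Let $w$ be the weights of Observation~\ref{obs}(b) on $S_i$. Then $v_i(A_i)\ge v_i(S_i)-w(S_i\cap Z_i)$. The set $Z_i$ is independent of $S_i$, and $w(S_i)\le1$, so $\E[w(S_i\cap Z_i)]=o(1)$. Say that $i$ \emph{fails} if $v_i(A_i)<\beta-\eps$. By Markov's inequality,
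\[
\Pr[i\text{ fails}]\le\eta^2/12+o(1)<\eta^2/6 .
\]

{\bf Serving the failed agents.} Let $c_i$ be the sampling cost of $\{X\subseteq R:v_i(X)\ge\beta\}$ on the ground set $R$. Thus $c_i=\int_0^1q_i(x)\,dx$, where $q_i(x)=\Pr[v_i(R(x))<\beta\mid R]$. The set $R(x)$ is distributed as $M(\eta x)$. Observation~\ref{obs}(c), Markov's inequality and $\beta\le2/3$ give $\E[q_i(x)]\le3e^{-\eta nx}$. Since $q_i(x)q_i(x')\le q_i(\max\{x,x'\})$,
\[
\E[c_i^2]\le\int_0^1 2x\,\E[q_i(x)]\,dx\le\frac6{(\eta n)^2}.
\]
By the Cauchy--Schwarz inequality,
\[
\E\sum_{i\text{ fails}}c_i\le\sum_i\sqrt{\Pr[i\text{ fails}]\,\E[c_i^2]}<1 .
\]
Fix an outcome in which the sets above are disjoint and the sum is below $1$. Lemma~\ref{lem:criterion} serves the failed agents from $R$, and every other agent $i$ keeps $A_i$.
\end{proof}

\subsection{A Plan for One Half}\label{sec:half}

The next plan buys items with high marginal value per unit of price, while setting aside enough money for one final item. It draws on many bundles at once, which keeps the exposure of each item small.

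\begin{lemma}\label{lem:half}
Let $0<\eps\le1/10$, $\beta=1/2-\eps$ and $\delta\in(0,1)$. There is a constant $C=C(\eps,\delta)$ with the following property. Suppose that $v$ has $n$ disjoint bundles of value $1$ and that $v(g)<\beta$ for every item $g$. Then for every price vector $\pi$ there is a $(C/n)$-bounded plan that always has $\pi(S)\le1-\eps^2/2$, and has $\Pr[v(S)<\beta]\le\delta$.
\end{lemma}
\begin{proof}
Let $\gamma=\eps^2/4$. Denote the bundles by $P_j$, let $o_j$ be a most expensive item of $P_j$, and put $P_j'=P_j\setminus\{o_j\}$. At least $n-n/(1+\gamma)\ge\gamma n/2$ bundles cost at most $1+\gamma$. Cover $[0,1+\gamma]$ by at most $2/\gamma$ intervals of length $\gamma$. This yields a set $J$ of at least $\gamma^2n/4$ of these bundles for which the prices $\pi(o_j)$ lie in one interval. Set
\[
\rho=\max_{j\in J}\pi(o_j),\qquad\sigma=1+2\gamma-\rho>0 .
\]
For $j\in J$, each item of $P_j$ costs at most $\rho$, and $\pi(P_j')\le\sigma$. Define
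\[
Q_\theta(S)=\Bigl\{g\in\bigcup_{j\in J}P_j'\setminus S:\ v(g\mid S)\ge\theta\,\pi(g)/\sigma\Bigr\}.
\]
The items of $P_j'$ outside $Q_\theta(S)$ have total marginal value at most $\theta$. By Observation~\ref{obs}(a),
\begin{equation}\label{eq:elig}
\sum_{g\in P_j'\cap Q_\theta(S)}v(g\mid S)\ge v(P_j'\mid S)-\theta .
\end{equation}
The plan stops as soon as $v(S)\ge\beta$. Let $\phi(S)=1-v(S)$ if $v(S)<\beta$, and $\phi(S)=0$ otherwise. Before the plan stops, adding an item lowers $\phi$ by at least the item's marginal value.

{\bf Case 1: $\sigma\le\eps/2$.} The plan exposes $Q_\eps(S)$. Since $v(P_j')\ge1-\beta$, we have $v(P_j'\mid S)\ge1-2\beta=2\eps$. So the right-hand side of \eqref{eq:elig} is at least $\eps$. Every item obtained costs at most $\sigma/\eps$ times its marginal value, so $\pi(S)\le\sigma/\eps\le1/2$.

{\bf Case 2: $\sigma>\eps/2$.} The plan exposes $Q_{1/2}(S)$ together with every $o_j$, $j\in J$, for which $v(S+o_j)\ge\beta$. If $o_j$ is exposed, adding it lowers $\phi$ by at least $1/2$. If it is not, then
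\[
v(P_j'\mid S)\ge v(P_j'\mid S+o_j)\ge1-\beta=1/2+\eps,
\]
and the right-hand side of \eqref{eq:elig} is again at least $\eps$. The items obtained before the last one came from $Q_{1/2}$, and their marginal values sum to less than $\beta$. The last item costs at most $\rho$. Therefore
\[
\pi(S)\le2\sigma\beta+\rho=1+2\gamma-2\eps\sigma\le1-\eps^2/2 .
\]

In both cases, $\phi$ decreases at expected rate at least $\eps|J|$ until the plan stops. Its expected running time is thus at most $1/(\eps|J|)$. Abort it at time $1/(\delta\eps|J|)$. By Markov's inequality this happens with probability at most $\delta$, and we can take $C=4/(\delta\eps\gamma^2)$.
\end{proof}

Lemmas~\ref{lem:pack} and~\ref{lem:half}, with $\eta=\eps^2/6$ and $\delta=\eta^2/12$, give the following.

\begin{corollary}\label{cor:nolarge}
For every $0<\eps\le1/10$ there is a $k_0$ with the following property. Suppose that each of $k\ge k_0$ agents has $k$ disjoint bundles of value $1$ and values every item below $1/2-\eps$. Then some allocation gives each of them value at least $1/2-2\eps$.
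\end{corollary}

\subsection{Large Items}\label{sec:large}

After we satisfy as many agents as possible with single items, fewer than $k_0$ agents may remain. We will see that a remaining agent is either cheap to serve, or can trade places with almost any other agent. The next lemma chooses the replacements. It uses the sunflower lemma \cite{ER}: for all $r$ and $s$, every sufficiently long list of sets of size at most $s$, with repetitions allowed, has $r$ members whose pairwise intersections are all equal.

\begin{lemma}[Selection]\label{lem:select}
Let $0<\eps\le1/10$, $\beta=1/2-\eps$ and $k\ge1$. Consider sufficiently many agents, in terms of $k$ and $\eps$, each of whom has $k$ disjoint bundles of value $1$ inside a set $R$. Then there are a set $W$ of $k$ of these agents, a set $D\subseteq R$ with $|D|\le2k^2/\eps$, and disjoint sets $B_i\subseteq D$ for $i\in W$, such that on the ground set $R\setminus D$,
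\[
\sum_{i\in W}c\bigl(\{X:v_i(B_i\cup X)\ge\beta\}\bigr)\le\ln2 .
\]
\end{lemma}
\begin{proof}
{\bf Choosing the agents.} Let $\delta=\eps/2$. Denote the bundles of agent $i$ by $P_{i,1},\dots,P_{i,k}$. Let $w_i$ consist of the weights of Observation~\ref{obs}(b) on each of these bundles, and be zero elsewhere. The total weight is $k$, so $D_i=\{g:w_i(g)>\delta\}$ has at most $k/\delta$ items.

By the sunflower lemma and the pigeonhole principle, there are $r\ge1+k^3/\delta$ agents with two properties. First, any two of their sets $D_i$ intersect in the same set $K$. Second, for each $j$, the set $K\cap P_{i,j}$ is the same for all of them. The sets $D_i\setminus K$ are disjoint. So for a uniformly random set $W$ of $k$ of these agents, the sum
\[
\sum_{i\in W}\ \sum_{i'\in W\setminus\{i\}}w_i(D_{i'}\setminus K)
\]
has expectation at most $k^3/(r-1)\le\delta$. Fix $W$ for which it is at most $\delta$. Put $D=\bigcup_{i\in W}D_i$ and $B_{i,j}=D_i\cap P_{i,j}$. The sets $B_{i,j}$ and $B_{i',j'}$ are disjoint whenever $i\ne i'$ and $j\ne j'$.

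Let $c_{i,j}$ be the sampling cost of $\{X\subseteq R\setminus D:v_i(B_{i,j}\cup X)\ge\beta\}$. We will show that $\sum_jc_{i,j}\le\ln2$ for each $i\in W$. A uniformly random bijection from $W$ to $\{1,\dots,k\}$ then has expected total cost at most $\ln2$, which proves the lemma.

{\bf Bounding the costs.} Fix $i$ and drop it from the notation. Let $b_j=w(B_j)$ and $J=\{j:b_j<\beta\}$. For $j\notin J$ we have $c_j=0$, so assume that $J\ne\emptyset$. Let $\bar b$ be the average of $b_j$ over $J$, and put $V=1-\bar b-\delta$. Note that $V-\beta-\delta=1/2-\bar b>0$.

Each set $P_j\setminus D$ has weight at least $1-b_j-\delta$, and its items have weight at most $\delta$. For any set $Y$,
\begin{equation}\label{eq:cap}
\sum_{g\in P_j\setminus D}\min\{v(g\mid Y),\delta\}\ge w(P_j\setminus D)-v(Y).
\end{equation}
Indeed, the items with $v(g\mid Y)<\delta$ form a set $X$ that contributes at least $v(X)-v(Y)\ge w(X)-v(Y)$. Every other item contributes at least its weight.

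For $j\in J$ and $S\subseteq R\setminus D$, write $Y=B_j\cup S$ and define
\[
\psi(S)=\ln\frac{V-\min\{v(Y),\beta+\delta\}}{1/2-\bar b}\ \ge0 .
\]
If $v(Y)<\beta$, adding $g$ lowers $\psi$ by at least $\min\{v(g\mid Y),\delta\}/(V-v(Y))$. Summing \eqref{eq:cap} over $J$ shows that these decreases add up to at least $|J|$. Lemma~\ref{lem:drift} and the concavity of the logarithm now give
\[
\sum_{j\in J}c_j\le\frac1{|J|}\sum_{j\in J}\ln\frac{V-b_j}{1/2-\bar b}\le\ln\frac{1-2\bar b}{1/2-\bar b}=\ln2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to give every agent value $1/2-2\eps$, for $\eps\le1/10$. Let $\beta=1/2-\eps$ and take $k_0$ from Corollary~\ref{cor:nolarge}. Call an item \emph{large} for an agent if she values it at least $\beta$. Take a maximum matching of agents to items that are large for them. Let $H$ be the set of matched items, let $R=M\setminus H$, and let $k=n-|H|$ be the number of unmatched agents.

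Every agent has at least $k$ MMS bundles inside $R$, and no unmatched agent has a large item in $R$. If $k=0$ we are done. If $k\ge k_0$, we apply Corollary~\ref{cor:nolarge} to the unmatched agents and the items of $R$. So assume that $1\le k<k_0$, and let $L=8k_0^2/\eps$. Let $U$ be the set of unmatched agents for whom all but at most $L$ items of $H$ are large. Let $U'$ be the set of the other unmatched agents.

{\bf Replacing the agents of $U$.} At least $n-k_0-k_0L$ items of $H$ are large for every agent of $U$. For large $n$, we can apply Lemma~\ref{lem:select} to the agents matched to these items. It returns $W$, $D$ and the sets $B_i$. The $k$ agents of $W$ give up their matched items, and each agent of $U$ receives one of these. It remains to serve $W\cup U'$ from $R$.

{\bf The agents of $U'$ are cheap.} Let $i\in U'$, and suppose that $s>L$ items of $H$ are not large for her. At most $(n-k-s)+s/2$ of her MMS bundles contain a large item of $H$ or two items of $H$. More than $L/2$ bundles remain, and at least $L/2-|D|\ge2k_0^2/\eps$ of them avoid $D$. Each of those retains value at least $1-\beta=\beta+2\eps$ inside $R\setminus D$. By Observation~\ref{obs}(a), Lemma~\ref{lem:drift} applies with $\psi=1-v_i$ and $\Delta=4k_0^2$. So the family $\{X\subseteq R\setminus D:v_i(X)\ge\beta\}$ has sampling cost at most $1/(4k_0^2)$.

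{\bf Final allocation.} Give $B_i$ to each $i\in W$. On $R\setminus D$, the sampling costs of the agents of $W\cup U'$ sum to at most $\ln2+1/4<1$. By Lemma~\ref{lem:criterion}, all of them can be brought to value at least $\beta$.
\end{proof}

\section{$\alpha$-MMS$(d)$ for Submodular Valuations}

Lemma~\ref{lem:pack} requires plans of price strictly below $1$. With $(1+\eps)n$ bundles, the average bundle already has such a price, and this permits a better factor.

\begin{theorem}\label{thm:ordinal}
For every $\eps>0$ there is an $n_0$ such that every instance with $n\ge n_0$ agents and submodular valuations has a $(1-1/e-\eps)$-MMS$(d)$ allocation for every $d\ge(1+\eps)n$.
\end{theorem}
\begin{proof}
We may assume that $\eps\le1/10$. Put
\[
\beta=1-1/e-\eps/2,\qquad\eta=\eps/12,\qquad\delta=\eta^2/12,\qquad\gamma=\eps^3/256 .
\]
We verify the hypothesis of Lemma~\ref{lem:pack}, to be applied with loss $\eps/2$. Fix an agent with valuation $v$ and a price vector $\pi$. Call a set \emph{good} if its value is at least $\beta$ and its price is at most $1-\eps/4=1-3\eta$.

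{\bf Bundles with similar prices.} At least $d-n/(1-\eps/2)\ge\eps n/3$ MMS bundles cost at most $1-\eps/2$. Call an item \emph{expensive} if it costs more than $\gamma$, and \emph{cheap} otherwise. In each of these bundles, list the expensive items and round their prices up to multiples of $\gamma^2$. Also round the total price of its cheap items up to a multiple of $\gamma$. The number of possible outcomes depends only on $\eps$.

Hence there are $t\ge an$ bundles with the same outcome, where $a>0$ depends only on $\eps$. Each has $K\le1/\gamma$ expensive items, of which the $s$-th costs at most $\rho_s$, and has cheap items of total price at most $\rho_0$. Here $\sum_{s=0}^K\rho_s\le1-\eps/2+2\gamma$. Let $T_s$ be the set of the $s$-th expensive items of these $t$ bundles.

{\bf Good sets are not rare.} Let $X$ contain each item of the $t$ bundles independently with probability $1/t$. By Observation~\ref{obs}(c), $\E[v(X)]\ge1-1/e$. Let $\mathcal E$ be the event that $X$ has exactly one item in each $T_s$. Then $\Pr[\mathcal E]=(1-1/t)^{(t-1)K}\ge e^{-K}$.

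For any fixed set $Y$, adding $X\cap T_s$ gains at most $\frac1t\sum_{g\in T_s}v(g\mid Y)$ in expectation. This is the expected gain from one uniformly random item of $T_s$. Making this replacement for one $s$ at a time shows that $\E[v(X)\mid\mathcal E]\ge1-1/e$. Since $v\le1$, we get $\Pr[v(X)\ge\beta\mid\mathcal E]\ge\eps/2$.

The price of the cheap items of $X$ is independent of $\mathcal E$. It has mean at most $\rho_0$ and variance at most $\gamma$. So it exceeds $\rho_0+\eps/8$ with probability at most $64\gamma/\eps^2=\eps/4$. If $\mathcal E$ holds and this does not happen, then $\pi(X)\le1-\eps/2+2\gamma+\eps/8\le1-\eps/4$. Therefore $X$ is good with probability at least $q=e^{-1/\gamma}\eps/4$.

{\bf The plan.} We generate $X$ conditioned on being good, deciding one item at a time. Let $h$ be the probability, under the original product law, that $X$ is good given the decisions so far. We abort if $h<q\delta$. The probability of aborting equals
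\[
\frac{\E[h\cdot\mathbf 1_{\text{abort}}]}{\Pr[X\text{ is good}]}\le\delta,
\]
where the expectation is under the product law and $h$ is taken at the moment of aborting.

Until then, the next item must be included with some probability $x\le1/(th)\le1/(aq\delta n)$. For large $n$ this is at most $1/2$, and we realize it by exposing that item alone for time $-\ln(1-x)\le2x$. The plan is thus $(C/n)$-bounded with $C=2/(aq\delta)$. Its output is always a subset of a good set, and it is good unless we abort. Lemma~\ref{lem:pack} completes the proof.
\end{proof}

Applying Theorem~\ref{thm:ordinal} to a subset of the agents, with $d=n$, gives the following.

\begin{corollary}
For every $\eps\in(0,1)$ and all sufficiently large $n$, any prescribed set of $\lfloor(1-\eps)n\rfloor$ out of $n$ agents with submodular valuations can simultaneously receive a $1-1/e-\eps$ fraction of their MMS.
\end{corollary}

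\section{Any Number of Agents}

We now apply the sampling criterion directly. The costly situation is an agent who is just short of her target, while each of her bundles has only two items that help her. Marginal values never increase, so those items must have been valuable to her all along. Our potential keeps track of this.

\begin{theorem}\label{thm:all}
Every instance with submodular valuations has a $2/5$-MMS allocation.
\end{theorem}
\begin{proof}
While some agent values a single item at least $2/5$, give it to her and remove both. Each removal destroys at most one MMS bundle of every other agent. After scaling by $5/2$, we may therefore assume that there are $n$ agents, that each has $n$ disjoint bundles of value $5/2$, and that every item has value below $1$ for every agent. By Lemma~\ref{lem:criterion}, it suffices to show that $\{S:v(S)\ge1\}$ has sampling cost below $1/n$ for each such valuation $v$.

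{\bf The potential.} Let $v(S)<1$, and let $u=1-v(S)$ be the missing value. Call a bundle \emph{light} if at most one of its items has $v(g\mid S)\ge1/4$. Let $y$ be the fraction of the $n$ bundles that are light. By submodularity, $y$ can only grow as $S$ grows. Define
\[
h(u)=\begin{cases}\frac12+\frac47u,&u\le\frac14,\\[2pt]\frac9{14}+\ln\frac{3/2+u}{7/4},&u\ge\frac14,\end{cases}
\qquad\qquad
\Psi(u,y)=h(u)-\frac{\max\{y-4u,0\}^2}{6y},
\]
where $\Psi(u,0)=h(u)$. The function $\Psi$ is positive and nonincreasing in $y$. In $u$ it is increasing, concave and differentiable; we write $\Psi'$ for this derivative. Let $\psi(S)=\Psi(u,y)$ if $v(S)<1$, and $\psi(S)=0$ otherwise. Adding an item never increases $\psi$, and
\[
\psi(\emptyset)=\tfrac9{14}+\ln\tfrac{10}7<0.6429+0.3567<1 .
\]
Call $\sum_{g\in P}(\psi(S)-\psi(S+g))$ the \emph{contribution} of a bundle $P$. By Lemma~\ref{lem:drift}, it remains to show that the average contribution is at least $1$ whenever $v(S)<1$.

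An item is \emph{finishing} if $v(g\mid S)\ge u$. A finishing item contributes $\Psi$. By concavity, any other item contributes at least $v(g\mid S)\Psi'$. The marginal values in a bundle sum to at least $3/2+u$, and each is below $1$. Hence a bundle contributes at least
\[
\begin{array}{ll}
G_0=(\frac32+u)\Psi'&\text{if it has no finishing item},\\[2pt]
G_1=\Psi+(\frac12+u)\Psi'&\text{if it has exactly one},\\[2pt]
G_2=2\Psi+\frac14\Psi'&\text{if it has exactly two and is light},\\[2pt]
G_3=3\Psi&\text{if it has at least three}.
\end{array}
\]
Any bundle with at least two finishing items contributes at least $2\Psi$.

{\bf Case 1: $u\ge1/4$.} Here $\Psi=h(u)\ge9/14$ and $\Psi'=1/(3/2+u)$. So $G_0=1$, $G_1\ge9/14+3/7>1$ and $2\Psi>1$. Every bundle contributes at least $1$.

{\bf Case 2: $u<1/4$.} Every bundle that is not light has at least two finishing items. It thus suffices to show that
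\[
\Gamma_k=2(1-y)\Psi+yG_k-1\ge0\qquad\text{for }k=0,1,2,3 .
\]
Let $z=\max\{1-4u/y,0\}\in[0,1]$, with $z=0$ if $y=0$. Then $u\ge y(1-z)/4$. With $A=\frac{1-z}7-\frac{z^2}6$, we have
\[
\Psi\ge\tfrac12+yA,\qquad\Psi'=\tfrac47+\tfrac43z,\qquad u\Psi'\ge y\,\tfrac{1-z}7 .
\]
Substituting, and using $-\frac{z^2}6\le A\le\frac{1-z}7$ and $0\le y\le1$, we obtain
\begin{align*}
\Gamma_0&\ge y\Bigl(2(1-y)A+y\tfrac{1-z}7-\tfrac17+2z\Bigr)\ge y\Bigl(\tfrac{13}7z-\tfrac13z^2\Bigr)\ge0,\\
\Gamma_1&\ge y\Bigl((2-y)A+y\tfrac{1-z}7-\tfrac3{14}+\tfrac23z\Bigr)\ge y\Bigl(\tfrac1{14}+\tfrac8{21}z-\tfrac13z^2\Bigr)\ge0,\\
\Gamma_2&\ge y\Bigl(2A+\tfrac13z\Bigr)\ge0,\\
\Gamma_3&\ge y\Bigl(\tfrac12+(2+y)A\Bigr)\ge0 .
\end{align*}
So the average contribution is at least $1$ in this case too.
\end{proof}

\section{Conclusion}

With submodular valuations, all agents can receive $2/5$ of their maximin share, and they can receive nearly one half when they are numerous. Two questions remain for this class. Is exactly one half attainable for every $n$? Does Theorem~\ref{thm:ordinal} hold with $d=n$? For targets above one half, each MMS bundle may contain an item that the agent cannot do without, which leaves no room for our reserve. For XOS and subadditive valuations, items sampled from different MMS bundles need not combine into a valuable set, so extending the result of \cite{CCMS} to all $n$ in those classes calls for a different approach.

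\end{document}
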